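\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sst}{\mathrm{sst}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Coh}{\mathbf{Coh}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\g}{\mathfrak{g}}
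\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Lll}{\mathscr{L}}
\newcommand{\Mmm}{\mathscr{M}}
\newcommand{\Ttt}{\mathscr{T}}
\newcommand{\CC}{\mathbb{C}}

\title[$\Lambda$-modules on abelian varieties without derived categories]{Moduli of $\Lambda$-modules on abelian varieties without derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Franco and Tortella proved that, for a natural class of $D$-algebras $\Lambda$ on an abelian variety, the moduli space of semistable $\Lambda$-modules with vanishing Chern classes is a symmetric product, and that its marked version is a Hilbert scheme of points.

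We give a short proof of both theorems, and of the isomorphism of stacks behind them. It uses no derived equivalence and assumes no structure theorem for semistable or flat bundles. The theorem of Mehta and Nori is proved along the way, by computing the first Chern class of a determinant line bundle on the family of translates of a sheaf.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sc introduction}

Flat connections and Higgs bundles on a smooth projective variety $Y$ are both modules over a $D$-algebra $\Lambda$, in the sense of Beilinson and Bernstein \cite{BB}. Simpson \cite{simpson} gave a uniform construction of their moduli spaces. We write $\M_Y(\Lambda,n)$ for his moduli space of semistable $\Lambda$-modules of rank $n$ with vanishing Chern classes.

Over an elliptic curve these spaces can be computed. The Dolbeault and De Rham spaces are described through symmetric products in the work of Franco, Garc\'ia-Prada and Newstead \cite{FGN}. Hilbert schemes of points appear when the objects are given extra structure at a point, as shown by Gorsky, Nekrasov and Rubtsov \cite{GNR} and by Groechenig \cite{groechenig}.

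Franco and Tortella \cite{FT} extended this picture to a complex abelian variety $X$ of any dimension. To a linear map $\alpha : V \to H^0(X,\Tt X)$ they attach a $D$-algebra $\Lambda^\alpha$ on $X$ and an extension
\[
0 \longrightarrow V^* \longrightarrow \hat{X}^\alpha \stackrel{\chi}{\longrightarrow} \hat{X} \longrightarrow 0
\]
of the dual abelian variety. Taking $V = H^0(X,\Tt X)$, one gets flat connections for $\alpha = 1$ and Higgs bundles for $\alpha = 0$.

Their argument has two main parts. In the first, they identify the Fourier--Mukai dual of $\Lambda^\alpha$ through a classification of $D$-algebras, and apply the derived equivalence of Polishchuk and Rothstein \cite{PR}, in families. In the second, they filter a semistable module by modules of rank $1$. This rests on Matsushima's theorem on flat bundles \cite{matsushima} and on the theorem of Mehta and Nori on semistable sheaves \cite{MN}. The latter was proved by reduction modulo $p$, under a boundedness hypothesis later established by Langer \cite{langer}. For Higgs bundles, Bolognese, K\"uronya and Ulirsch \cite[Section 1]{BKU} give another account of the second part. It also uses \cite{MN}, and relies on \cite{FT,PR} for the scheme structure.

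\

This article contains a proof that needs none of the results in the previous paragraph. The main statement is the following.

\begin{theorem}[\cite{FT} Theorem 1.1] \label{tm Sym}
For every complex abelian variety $X$, every $\alpha$ and every $n \geq 1$, there is an isomorphism of schemes
\[
\M_X(\Lambda^\alpha,n) \cong \Sym^n(\hat{X}^\alpha).
\]
\end{theorem}

As in \cite[Theorem 3.14]{FT}, the isomorphism comes from one between moduli stacks (Theorem \ref{tm stacks}). A few more lines then give the description of marked modules, that is, modules with a chosen vector in the fibre over the origin.

\begin{theorem}[\cite{FT} Theorem 1.2] \label{tm Hilb}
Stable marked $\Lambda^\alpha$-modules of rank $n$ with vanishing Chern classes have a fine moduli space, namely
\[
\N_X(\Lambda^\alpha,n) \cong \Hilb^n(\hat{X}^\alpha).
\]
\end{theorem}

The variety $\hat{X}^\alpha$ parametrizes a family $\Ll$ of modules of rank $1$. Tensoring with $\Ll$ gives an exact functor $\Psi$ from sheaves of finite length on $\hat{X}^\alpha$ to $\Lambda^\alpha$-modules. This is the easy direction of the Fourier--Mukai transform. We never construct the other direction, and use three observations instead.

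\begin{enumerate}[label=(\arabic*)]
\item On the family of translates of a semistable sheaf with vanishing Chern classes, the line bundle that polarizes the moduli space of sheaves has $c_1 = 0$. So the translates are all S-equivalent, and the theorem of Mehta and Nori follows.
\item The self-extensions of a point of $\hat{X}$ and those of the corresponding line bundle form the same exterior algebra. This leads to a proof that $\Psi$ is an equivalence of abelian categories.
\item A family over an Artinian ring $A$ is a single object with an action of $A$. So no relative version of (2) has to be proved.
\end{enumerate}

The results that we quote are Simpson's general construction of moduli spaces, the basic theory of line bundles on $X$, and the fact that invariants of matrices are generated by traces. They are stated below. Otherwise we use only standard tools, such as Riemann--Roch and base change.

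Several ideas are borrowed. Detecting S-equivalence by the degree of a determinant bundle is familiar from the work of Faltings on curves \cite{faltings}, although we have not seen it applied as in (1). The end of the proof of Proposition \ref{pr MN} is a see-saw argument of a kind standard in the theory of homogeneous bundles \cite{mukai1}. For $V = 0$, the equivalence between sheaves of finite length and homogeneous bundles is due to Mukai \cite{mukai1, mukai2}; we reprove it by the usual d\'evissage. Bottini and Carini \cite{BC} also use the Yoneda algebra to compare moduli spaces of sheaves with symmetric products, locally and under a formality hypothesis. Finally, Proposition \ref{pr Sym} is known \cite{vaccarino, domokos}, and so is the method of proof that we include, which combines traces with the norm map of Grothendieck and Deligne \cite[Section 6.3]{deligne}; see \cite{CN}.

\

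Section \ref{sc review} fixes the definitions and collects the background. Section \ref{sc semistable} carries out the three steps above and ends with the proof of Theorem \ref{tm Sym}. Marked modules are treated in Section \ref{sc marked}.

\section{$\Lambda$-modules and line bundles}
\label{sc review}

Schemes are separated and of finite type over $\CC$, points are closed, and Chern classes are taken in rational cohomology. We fix an abelian variety $X$ of dimension $d$, with origin $x_0$ and a very ample line bundle $\Oo_X(1)$. We put $\g = H^0(X,\Tt X)$ and write $t_x$ for translation by $x \in X$.

\subsection{The algebras $\Lambda^\alpha$}

Let $V$ be a finite dimensional vector space and $\alpha : V \to \g$ a linear map. Then $\Oo_X \otimes V$ is a Lie algebroid with anchor $\alpha$ in which constant sections commute, and $\Lambda^\alpha$ is its universal enveloping algebra. Thus a $\Lambda^\alpha$-module is an $\Oo_X$-module $\Ff$ with $\CC$-linear operators $\theta_v$, depending linearly on $v \in V$, such that
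\begin{equation} \label{eq module}
\theta_v(fs) = f\,\theta_v(s) + \alpha(v)(f)\,s, \qquad [\theta_v,\theta_w] = 0.
\end{equation}
Our modules are $\Oo_X$-coherent. A {\em family} over a scheme $S$ is an $S$-flat coherent sheaf on $X \times S$ with operators satisfying \eqref{eq module}, where $\alpha(v)$ differentiates along $X$.

A torsion-free module $(\Ff,\theta)$ is {\em semistable} if no nonzero submodule has larger reduced Hilbert polynomial than $\Ff$. For $V = 0$ this is Gieseker semistability of sheaves, for which we follow \cite[Chapter 1]{HL}. Semistable objects have Jordan--H\"older filtrations with stable factors, and two objects are {\em S-equivalent} if they have the same factors, counted with multiplicity.

\subsection{Moduli of sheaves and of $\Lambda$-modules}

We need the following part of the construction of the moduli space of sheaves. It holds on any polarized projective variety.

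\begin{theorem}[\cite{simpson} Section 1, \cite{HL} Section 4.3] \label{tm GIT}
Fix a Hilbert polynomial $P$ and integers $l \gg m \gg 0$, and put $N = P(m)$. Every semistable sheaf $\Ff$ with Hilbert polynomial $P$ is $m$-regular. Let $Q \subset \Quot(\Oo_X(-m)^{\oplus N},P)$ be the open subscheme that parametrizes these sheaves together with a basis of $H^0(\Ff(m))$, and let $\Lll$ be the line bundle with fibres $\det H^0(\Ff(l))$. Then $Q$ is the $\SL_N$-semistable locus of its closure with respect to $\Lll$, and the points of the GIT quotient are the S-equivalence classes.

In particular, given two points of $Q$ whose sheaves are not S-equivalent, some $\SL_N$-invariant section of a positive power of $\Lll$ vanishes at one and not at the other.
\end{theorem}

Let $\Mmm^{\sst}_X(\Lambda^\alpha,n)$ be the stack of families of semistable modules of rank $n$ with vanishing Chern classes. Simpson's space $\M_X(\Lambda^\alpha,n)$ is the scheme that corepresents its functor of isomorphism classes \cite[Theorem 4.7]{simpson}. A {\em framing} of a family $(\Ff,\theta)$ over $S$ is an isomorphism $\Oo_S^{\oplus n} \cong \Ff|_{\{x_0\} \times S}$.

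\begin{theorem}[\cite{simpson} Theorem 4.10] \label{tm R}
There is a scheme $\R$ whose $S$-points are the isomorphism classes of framed families in $\Mmm^{\sst}_X(\Lambda^\alpha,n)(S)$ such that the Jordan--H\"older factors of every member are locally free at $x_0$.
\end{theorem}

Simpson fixes only the Hilbert polynomial; the vanishing of the Chern classes is a further open and closed condition.

\subsection{Line bundles on abelian varieties}
\label{sc line bundles}

Let $\Pp$ be the Poincar\'e bundle on $X \times \hat{X}$, trivialized along $\{x_0\} \times \hat{X}$. We use four classical facts. The first three are in \cite[Sections 8 and 13]{mumford}, and the last is in \cite[Chapter I]{MM}.

\begin{enumerate}[label=(A\arabic*)]
\item \label{it vanishing} The bundles $\Pp_u$, $u \in \hat{X}$, are the translation invariant line bundles, and form the group $\Pic^0(X)$. A nontrivial one has no cohomology in any degree.
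\item \label{it exterior} The space $H^1(X,\Oo_X)$ has dimension $d$, and $H^\bullet(X,\Oo_X)$ is its exterior algebra.
\item \label{it KS} The Kodaira--Spencer map $T_u\hat{X} \to \Ext^1(\Pp_u,\Pp_u)$ is bijective.
\item \label{it natural} Let $X^\natural$ be the universal extension of $\hat{X}$ by $\g^* = H^0(X,\Omega^1_X)$. Its sections over an open set $U \subset \hat{X}$ are the flat connections on $\Pp|_{X \times U}$ relative to $U$, and $\g^*$ acts by adding $1$-forms.
\end{enumerate}

By definition, $\hat{X}^\alpha$ is the extension of $\hat{X}$ by $V^*$ with class $\alpha \in V^* \otimes \g \cong \Ext^1(\hat{X},V^*)$, where the class of $X^\natural$ is the identity of $\g$. So $\hat{X}^\alpha$ is the push-out of $X^\natural$ along the transpose of $\alpha$. Explicitly, it is the quotient of $X^\natural \times V^*$ by the relation
\begin{equation} \label{eq pushout}
(\Pp_u,\nabla + \omega,\lambda) \sim (\Pp_u,\nabla,\lambda + \omega \circ \alpha), \qquad \omega \in \g^*.
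\end{equation}
From here on we write $Z = \hat{X}^\alpha$. Both $\hat{X}$ and $Z$ are smooth and quasi-projective. In particular, any finite set of points in either of them lies in an affine open subset.

\section{Semistable modules and sheaves of finite length}
\label{sc semistable}

\subsection{Modules of rank $1$ and the functor $\Psi$}
\label{sc Psi}

Let $\Ll$ be the pull-back of $\Pp$ to $X \times Z$. Over an affine open set $U = \Spec R \subset \hat{X}$ the torsor $X^\natural$ has a section, that is, a relative flat connection $\nabla$ on $\Pp|_{X \times U}$. This choice identifies $\chi^{-1}(U)$ with $U \times V^* = \Spec(R \otimes \Sym^\bullet V)$. On $\Ll|_{X \times \chi^{-1}(U)}$ put
\begin{equation} \label{eq universal}
\theta_v = \nabla_{\alpha(v)} + v,
\end{equation}
where $v$ acts as a linear function on $V^*$. These operators satisfy \eqref{eq module}, because $\nabla$ is flat and $\g$ is abelian. By \eqref{eq pushout} they do not depend on $\nabla$. Hence they glue, and $\Ll$ becomes a family of modules of rank $1$ over $Z$.

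Let $\Ttt(Z,n)(S)$ be the groupoid of coherent sheaves $\Gg$ on $Z \times S$ whose support is finite over $S$ and whose direct image $\pi_*\Gg$ on $S$ is locally free of rank $n$. Using the projections of $X \times Z \times S$, define
\[
\Psi(\Gg) = p_{13*}\left(p_{12}^*\Ll \otimes p_{23}^*\Gg\right).
\]
The operators \eqref{eq universal} are $\Oo_Z$-linear, so they act on $\Psi(\Gg)$. The direct image is taken along a finite morphism, so it is exact and commutes with base change. A line bundle on the source of a finite morphism is trivial locally on the target, so $\Psi(\Gg)$ is locally free of rank $n$. The trivialization of $\Pp$ gives a natural isomorphism
\begin{equation} \label{eq fibre}
\Psi(\Gg)|_{\{x_0\} \times S} \cong \pi_*\Gg.
\end{equation}

When $S$ is a point, a composition series of $\Gg$ gives a filtration of $\Psi(\Gg)$ whose quotients are modules $\Ll_z$, $z \in Z$. These all have the Hilbert polynomial of $\Oo_X$. Therefore $\Psi(\Gg)$ is semistable, its Chern classes vanish, and its Jordan--H\"older factors are line bundles. We obtain a morphism of stacks
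\begin{equation} \label{eq Psi}
\Psi : \Ttt(Z,n) \longrightarrow \Mmm^{\sst}_X(\Lambda^\alpha,n).
\end{equation}

\subsection{The sheaf underlying a semistable module}

We begin with the theorem of Mehta and Nori \cite{MN}.

\begin{proposition} \label{pr MN}
Let $\Ff$ be a semistable sheaf of rank $n \geq 1$ on $X$ with vanishing Chern classes. Then its Jordan--H\"older factors belong to $\Pic^0(X)$.
\end{proposition}

\begin{proof}
We first show that the translates of $\Ff$ are all S-equivalent. Let $a : X \times X \to X$ be the addition. Then $a^*\Ff$ is a flat family over the second factor, with members $t_x^*\Ff$. Translations preserve Hilbert polynomials, and hence stability and semistability. Take $P,l,m,N$ as in Theorem \ref{tm GIT}, and for $k \geq m$ consider the vector bundle
\[
\Ww_k = p_{2*}\left(a^*\Ff \otimes p_1^*\Oo_X(k)\right).
\]
The higher direct images vanish, $\Tt X$ is trivial, and $\ch(a^*\Ff) = a^*\ch(\Ff) = n$. So Grothendieck--Riemann--Roch gives
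\[
\ch(\Ww_k) = n \, p_{2*}p_1^*\ch(\Oo_X(k)) \in H^0(X,\mathbb{Q}),
\]
and in particular $c_1(\Ww_k) = 0$.

Suppose that two translates are not S-equivalent. By Theorem \ref{tm GIT}, an $\SL_N$-invariant section $s$ of some power $\Lll^{Nr}$ vanishes at one and not at the other. A local frame of $\Ww_m$ defines a map to $Q$, along which $s$ pulls back to a local section of $(\det \Ww_l)^{Nr}$. Scalars act on $\Lll$ with weight $P(l)$, so changing the frame by $g \in \GL_N$ multiplies this section by $(\det g)^{rP(l)}$. Hence $s$ defines a global section of
\[
(\det \Ww_l)^{Nr} \otimes (\det \Ww_m)^{-rP(l)}
\]
that vanishes somewhere but not everywhere. This is impossible for a line bundle on $X$ with $c_1 = 0$.

It follows that the group $X(\CC)$ permutes the finitely many isomorphism classes of Jordan--H\"older factors of $\Ff$. A divisible group has no nontrivial finite quotient, so each factor $\Ee$ satisfies $t_x^*\Ee \cong \Ee$ for all $x$. Being locally free somewhere, $\Ee$ is locally free everywhere.

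Since $\Ee$ is stable, $\Hom(\Ee,t_x^*\Ee)$ is a line spanned by an isomorphism. By Grauert's theorem $\Nn = p_{2*}\mathscr{H}om(p_1^*\Ee,a^*\Ee)$ is a line bundle with these fibres, and the evaluation map
\[
p_1^*\Ee \otimes p_2^*\Nn \longrightarrow a^*\Ee
\]
is an isomorphism. Restricting it to $\{x_0\} \times X$ gives $\Ee \cong \Ee|_{x_0} \otimes_\CC \Nn$. As $\End(\Ee) = \CC$, the rank of $\Ee$ is $1$, and $\Ee \in \Pic^0(X)$ by \ref{it vanishing}.
\end{proof}

Let $\Mod_0(\Lambda^\alpha)$ be the category of semistable modules with vanishing Chern classes, of all ranks, including the zero module. We pass from sheaves to modules by the usual Harder--Narasimhan argument (compare \cite[Lemma 3.3]{simpson} and \cite{FGN}).

\begin{corollary} \label{co underlying}
A module $(\Ff,\theta)$ belongs to $\Mod_0(\Lambda^\alpha)$ if and only if the sheaf $\Ff$ is an iterated extension of line bundles in $\Pic^0(X)$. In particular, $\Mod_0(\Lambda^\alpha)$ is closed under extensions.
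\end{corollary}

\begin{proof}
Such an iterated extension has vanishing Chern classes and is semistable already as a sheaf. Conversely, let $(\Ff,\theta) \neq 0$ be in $\Mod_0(\Lambda^\alpha)$, and let $\Ff_1$ be the first term of the Harder--Narasimhan filtration of the sheaf $\Ff$. By \eqref{eq module}, the map $\Ff_1 \to \Ff/\Ff_1$ induced by $\theta_v$ is $\Oo_X$-linear. It vanishes because $\Hom(\Ff_1,\Ff/\Ff_1) = 0$. So $\Ff_1$ is a submodule, which forces $\Ff_1 = \Ff$, and Proposition \ref{pr MN} applies.
\end{proof}

\subsection{An equivalence of abelian categories}

Let $\Coh_0(Z)$ be the category of sheaves of finite length on $Z$.

\begin{proposition} \label{pr equivalence}
The functor $\Psi : \Coh_0(Z) \to \Mod_0(\Lambda^\alpha)$ is an equivalence.
\end{proposition}

\begin{proof}
By Corollary \ref{co underlying}, any two objects on either side involve only finitely many points of $\hat{X}$. So we may fix $U = \Spec R$ and $\nabla$ as in Section \ref{sc Psi}, and compare sheaves supported in $\chi^{-1}(U)$ with modules whose underlying sheaf is an iterated extension of bundles $\Pp_u$, $u \in U$.

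We first ignore the operators. Let $q : X \times U \to X$ be the projection, and for an $R$-module $E$ put
\[
\Psi_0(E) = q_*(\Pp|_{X \times U}) \otimes_R E.
\]
This functor is exact. Hence it induces maps of Yoneda groups
\begin{equation} \label{eq Ext}
\Ext^i_R(E,E') \longrightarrow \Ext^i_{\Oo_X}(\Psi_0(E),\Psi_0(E')), \qquad i \geq 0,
\end{equation}
compatible with products and long exact sequences. We claim that they are bijective when $E$ and $E'$ have finite length. By induction on the lengths and the five lemma, we may assume $E = \CC_u$ and $E' = \CC_{u'}$.

If $u \neq u'$, the left side vanishes, and so does the right side by \ref{it vanishing}. If $u = u'$, the maps \eqref{eq Ext} form a homomorphism of graded algebras
\[
\Ext^\bullet_R(\CC_u,\CC_u) \longrightarrow \Ext^\bullet_{\Oo_X}(\Pp_u,\Pp_u) = H^\bullet(X,\Oo_X).
\]
In degree $1$ it sends a tangent vector at $u$ to the corresponding first order deformation of $\Pp_u$, so it is bijective there by \ref{it KS}. By \ref{it exterior} it is then surjective in every degree. Both sides have dimension $\binom{d}{i}$ in degree $i$, the left one by the Koszul resolution. This proves the claim.

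The case $i = 0$ says that $\Psi_0$ is fully faithful on modules of finite length. The case $i = 1$ shows that every iterated extension of bundles $\Pp_u$, $u \in U$, is of the form $\Psi_0(E)$ with $E$ of finite length.

Now we add the operators. A sheaf of finite length on $\chi^{-1}(U)$ is an $R$-module $E$ of finite length with commuting endomorphisms $B_v$, linear in $v \in V$. By \eqref{eq universal}, its image under $\Psi$ is $\Psi_0(E)$ with
\begin{equation} \label{eq theta}
\theta_v = \nabla_{\alpha(v)} \otimes 1 + 1 \otimes B_v.
\end{equation}
Conversely, let $\theta$ be any $\Lambda^\alpha$-module structure on $\Psi_0(E)$. The difference $\theta_v - \nabla_{\alpha(v)} \otimes 1$ is $\Oo_X$-linear, so \eqref{eq theta} holds for a unique $B_v \in \End_R(E)$. Operators on different tensor factors commute, so $[\theta_v,\theta_w] = 1 \otimes [B_v,B_w]$, and the $B_v$ commute. Thus $\Psi$ is essentially surjective. Finally, an $\Oo_X$-linear map $\Psi_0(E) \to \Psi_0(E')$ is $1 \otimes f$ for a unique $f \in \Hom_R(E,E')$. By \eqref{eq theta}, it intertwines the $\theta_v$ if and only if $f$ intertwines the $B_v$. Thus $\Psi$ is fully faithful.
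\end{proof}

\subsection{The moduli stack and the moduli space}

By Proposition \ref{pr equivalence} and Section \ref{sc Psi}, the Jordan--H\"older factors of a module in $\Mod_0(\Lambda^\alpha)$ are line bundles. So the scheme $\R$ of Theorem \ref{tm R} classifies all framed families. On the other side, pairs consisting of $\Gg \in \Ttt(Z,n)(S)$ and an isomorphism $\Oo_S^{\oplus n} \cong \pi_*\Gg$ are classified by an open subscheme $\T$ of $\Quot(\Oo_Z^{\oplus n},n)$. In both cases the framings of a family form a $\GL_n$-torsor, so
\[
\Mmm^{\sst}_X(\Lambda^\alpha,n) = [\R/\GL_n], \qquad \Ttt(Z,n) = [\T/\GL_n].
\]
By \eqref{eq fibre}, the morphism \eqref{eq Psi} comes from an equivariant morphism $\psi : \T \to \R$.

\begin{theorem} \label{tm stacks}
The morphism $\psi$ is an isomorphism. Hence $\Psi$ is an isomorphism of stacks
\[
\Ttt(\hat{X}^\alpha,n) \cong \Mmm^{\sst}_X(\Lambda^\alpha,n).
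\]
\end{theorem}

\begin{proof}
Let $A$ be a finite dimensional local $\CC$-algebra. An $A$-point of $\T$ is, up to isomorphism, an object $\Gg$ of $\Coh_0(Z)$ with an action of $A$ and an $A$-basis of $H^0(\Gg)$ with $n$ elements. An $A$-point of $\R$ is given by a $\Lambda^\alpha$-module $\Ff$ on $X$ with an action of $A$ and an $A$-basis of $\Ff|_{x_0}$. Since $\Ff$ is flat over $A$, it is an iterated extension of copies of $\Ff \otimes_A \CC$. So it belongs to $\Mod_0(\Lambda^\alpha)$, by Corollary \ref{co underlying}.

By Proposition \ref{pr equivalence}, we have $\Ff \cong \Psi(\Gg)$ for a sheaf $\Gg$ determined up to unique isomorphism, and the action of $A$ on $\Ff$ comes from a unique action on $\Gg$. By \eqref{eq fibre}, an $A$-basis of $\Ff|_{x_0}$ is the same thing as an $A$-basis of $H^0(\Gg)$. Hence $\T(A) \to \R(A)$ is bijective.

So $\psi$ is bijective on points and induces isomorphisms of completed local rings. It is therefore \'etale and bijective, and hence an isomorphism.
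\end{proof}

It remains to compute the quotient of $\T$. We use the following classical theorem \cite[Theorem 1.3]{procesi}: the polynomial functions on $\Mat_n(\CC)^k$ that are invariant under simultaneous conjugation are generated by the traces of words in the $k$ matrices.

\begin{proposition} \label{pr Sym}
There is a morphism $\delta : \T \to \Sym^n(Z)$ that sends a sheaf to its support, counted with multiplicity. It is a categorical quotient by $\GL_n$.
\end{proposition}

\begin{proof}
For an affine open set $W = \Spec C \subset Z$, let $\T_W \subset \T$ be the open subscheme of sheaves supported in $W$. These subschemes cover $\T$. Each $\T_W$ is the scheme of representations of $C$ by $n \times n$ matrices, so a choice of $k$ generators of $C$ embeds it as a closed invariant subscheme of $\Mat_n^k$. Write $\T_W = \Spec D$, and let $\rho : C \to \End_D(E)$, with $E = D^{\oplus n}$, be the universal representation.

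The algebra $C^{\otimes n}$ acts factorwise on $E \otimes_D \dots \otimes_D E$. Symmetric tensors commute with permutations of the factors, so they act on the quotient $\bigwedge^n E$, which is free of rank $1$. The construction does not involve the basis of $E$. It therefore gives a homomorphism
\[
\delta_W^* : (C^{\otimes n})^{\sym_n} \longrightarrow D^{\GL_n}.
\]
These homomorphisms are compatible with shrinking $W$, and so define an invariant morphism $\delta : \T \to \Sym^n(Z)$.

At a point of $\T_W$, choose a basis $e_1,\dots,e_n$ in which $C$ acts by triangular matrices, with diagonal characters $z_1,\dots,z_n \in W$. For $c_1,\dots,c_n \in C$ we have
\[
c_1e_1 \wedge \dots \wedge c_ne_n = c_1(z_1) \cdots c_n(z_n)\, e_1 \wedge \dots \wedge e_n,
\]
so $\delta$ takes the value $z_1 + \dots + z_n$. In particular $\delta$ is surjective and $\delta^{-1}(\Sym^n W) = \T_W$. Since $\Sym^n W$ is reduced, $\delta_W^*$ is injective.

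As $\GL_n$ is linearly reductive, every element of $D^{\GL_n}$ lifts to an invariant function on $\Mat_n^k$. So $D^{\GL_n}$ is generated by the elements
\[
\tr \rho(c) = \delta_W^*\left(c \otimes 1 \otimes \dots \otimes 1 + \dots + 1 \otimes \dots \otimes 1 \otimes c\right), \qquad c \in C,
\]
and $\delta_W^*$ is surjective. Thus, over each $\Sym^n W$, the morphism $\delta$ is the affine quotient $\Spec D \to \Spec D^{\GL_n}$. It is a good quotient, and hence a categorical one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm Sym}]
Every family can be framed locally on its base, uniquely up to $\GL_n$. So natural transformations from the moduli functor to a scheme $Y$ correspond to invariant morphisms $\R \to Y$. By Theorem \ref{tm stacks} and Proposition \ref{pr Sym}, these correspond to morphisms $\Sym^n(Z) \to Y$. Hence $\Sym^n(Z)$ corepresents the moduli functor, and is isomorphic to $\M_X(\Lambda^\alpha,n)$. The isomorphism sends $z_1 + \dots + z_n$ to the class of $\Ll_{z_1} \oplus \dots \oplus \Ll_{z_n}$.
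\end{proof}

\section{Marked modules and the Hilbert scheme}
\label{sc marked}

We use the definitions of \cite[Section 4]{FT}. A {\em marking} of $(\Ff,\theta) \in \Mod_0(\Lambda^\alpha)$ is a nonzero vector $\sigma \in \Ff|_{x_0}$. The marked module is {\em stable} if $\sigma$ does not lie in the fibre of a proper submodule with the same reduced Hilbert polynomial as $\Ff$. A family of stable marked modules over $S$ is an object $(\Ff,\theta)$ of $\Mmm^{\sst}_X(\Lambda^\alpha,n)(S)$ with a section of $\Ff|_{\{x_0\} \times S}$ that gives a stable marked module at each point of $S$.

\begin{proof}[Proof of Theorem \ref{tm Hilb}]
By Theorem \ref{tm stacks} and \eqref{eq fibre}, a family $(\Ff,\theta)$ with a section $\sigma$ of $\Ff|_{\{x_0\} \times S}$ is the same as a sheaf $\Gg \in \Ttt(Z,n)(S)$ with a morphism $\sigma : \Oo_{Z \times S} \to \Gg$. We claim that the family is stable exactly when this morphism is surjective. By Nakayama's lemma we may assume that $S$ is a point.

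Let $\Ff' \subset \Ff = \Psi(\Gg)$ be a nonzero submodule with the same reduced Hilbert polynomial. As a sheaf, $\Ff'$ is semistable and its Jordan--H\"older factors are among those of $\Ff$. So $\Ff'$ belongs to $\Mod_0(\Lambda^\alpha)$, by Corollary \ref{co underlying}. By Proposition \ref{pr equivalence} and the exactness of $\Psi$, we have $\Ff' = \Psi(\Gg')$ for a subsheaf $\Gg' \subset \Gg$. Conversely, every nonzero subsheaf $\Gg'$ gives such a submodule, with fibre $H^0(\Gg')$ at $x_0$. So $\sigma$ is a stable marking if and only if it is not a section of a proper subsheaf of $\Gg$, which proves the claim.

Hence the stack of stable marked modules is isomorphic to the stack of quotients $\Oo_{Z \times S} \twoheadrightarrow \Gg$ that are finite and flat of degree $n$ over $S$. This stack is the scheme $\Hilb^n(Z)$.
\end{proof}

Under the isomorphisms of Theorems \ref{tm Sym} and \ref{tm Hilb}, forgetting the marking sends a subscheme of $\hat{X}^\alpha$ to the cycle that Proposition \ref{pr Sym} attaches to its structure sheaf. This is the Hilbert--Chow morphism.

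\end{document}
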